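# Online Sparse Packing with Reservation Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the reservation model, an online algorithm may postpone its decision on an item by paying a fraction $\alpha$ of the item's value. The model has been studied for a single knapsack, and its extension to problems such as call admission was left open. We study it for general packing problems. Items have arbitrary values, each item uses at most $k$ resources, and it takes at most a $1/B$ fraction of each.

For every fixed $0<\alpha<1$, we determine the optimal randomized competitive ratio up to a constant factor. It is
$$\Theta\bigl(k^{1/B}\,(B+\tfrac1B\log k)\bigr)\ \text{ for } B\le\log k,\qquad \Theta(\log k)\ \text{ for } B\ge\log k .$$
In particular, it is $\Theta(k\log k)$ for unrestricted sizes. The same bounds hold if the algorithm may remove packed items for free, instead of or in addition to reserving. This closes the gaps left in the removal model by Chan, Jiang, Tang, and Wu for unrestricted and for small sizes. For unrestricted sizes, we also show that deterministic algorithms with reservation can be competitive exactly when $\alpha<1/(k+1)$.

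## 1 Introduction

An online algorithm must answer each request before it sees the next one. In packing problems, one early acceptance can block everything of value that comes later. As a result, even the knapsack problem has no competitive deterministic algorithm [1]. It is therefore natural to ask how much is gained by making decisions less final.

Böckenhauer, Burjons, Frei, Hromkovič, Lotze, and Rossmanith [2] proposed a relaxation in the spirit of ski rental: for a fee, an item can be *reserved* until the input ends. They found the exact competitive ratio of the simple knapsack problem for every fee, and asked how the idea carries over to call admission and to embedding problems.

Those problems differ from the knapsack in that they have many resources, of which each request needs only a few. A call, for example, needs bandwidth on the edges of its route. The common framework is *$k$-sparse packing*, where each resource is a knapsack and each item occupies at most $k$ of them. It contains the knapsack problem, hypergraph matching, and call admission with arbitrary profits, bandwidths, and capacities.

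Later work on reservation treats graph modification problems [3] and the simple knapsack with both reservation and removal [4]. Burjons and Gehnen [5] consider one knapsack with general values. They show that deterministic algorithms are competitive for fees below half the value of an item, and not for higher fees.

An older relaxation lets the algorithm *remove* packed items, either for free [6, 7] or for a penalty [8]. The closest work to ours is that of Chan, Jiang, Tang, and Wu [9], who study $k$-sparse packing with free removal and a monotone submodular objective. They give an $O(k/\gamma^2)$-competitive algorithm when every item leaves a $\gamma$ fraction of each capacity unused. For unrestricted sizes, which that algorithm does not cover, they prove a randomized lower bound of $\Omega(k)$. For arbitrarily small sizes, they prove a lower bound of $\Omega(\log k/\log\log k)$.

Two other results give useful points of comparison. Offline, the integrality gap of $k$-sparse packing is $\Theta(k^{1/B})$ when items take at most a $1/B$ fraction of each capacity [10]. Online and without any relaxation, small or divisible items admit logarithmic ratios, which also depend on the range of values and sizes [11, 12].

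### 1.1 Our Contributions

Logarithms are binary. For integers $k\ge2$ and $B\ge1$, let
$$b=\min\{B,\lceil\log k\rceil\},\qquad \Phi(k,B)=k^{1/b}\Bigl(b+\frac{\log k}{b}\Bigr).$$

**Theorem 1.** *For every fixed $0<\alpha<1$, the optimal randomized competitive ratio of $k$-sparse packing with capacity $B$ is $\Theta(\Phi(k,B))$. This holds with reservation, with removal, and with both. The constant in the lower bound does not depend on $\alpha$.*

| Capacity | Optimal ratio | Bounds from [9], with removal |
|---|---|---|
| $B=1$ | $\Theta(k\log k)$ | $\Omega(k)$ |
| $2\le B\le\sqrt{\log k}$ | $\Theta(k^{1/B}(\log k)/B)$ | $\Omega(\log k/\log\log k)$ and $O(k)$ |
| $\sqrt{\log k}\le B\le\log k$ | $\Theta(B\,k^{1/B})$ | as above |
| $B\ge\log k$ | $\Theta(\log k)$ | as above |

*Table 1: The ranges of Theorem 1.*

For constant $B$, the ratio is the *product* of the offline integrality gap and the logarithmic loss of online fractional packing. One might expect to pay only the larger of the two. This is indeed the case for $B=1$ as long as sizes stay away from the capacity, where the ratio is $O(k)$ [9].

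Lowering the fee cannot improve the order of the ratio, but it can replace randomness. For $B=1$, deterministic algorithms are competitive if and only if $\alpha<1/(k+1)$, which extends the threshold $1/2$ of [5]. For $\alpha\le c/(k\log k)$, with a small constant $c$, they reach the optimal order $k\log k$.

Our algorithm combines exponential prices [11, 12], accounting by value thresholds as used with free disposal [13, 14], and sampling with alterations [10]. The new ingredient is an eviction rule that looks both at the sampled items and at the items that could have been sampled. It removes a further factor that plain sampling would lose for nonconstant $B$.

Our lower bound hides a matching among the directions of a hypercube, an idea from streaming lower bounds [15, 16]. We use it to make a halving argument in the style of [11, 12] compound with an integrality gap.

Section 2 contains the algorithm and Section 3 the matching lower bound. Section 4 treats deterministic algorithms, and Section 5 lists open questions.

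### 1.2 Preliminaries

There is a finite set of resources, each of integer capacity $B$. Items arrive one at a time. Item $j$ has a value $v_j>0$ and a size $a_{ij}\in[0,1]$ on each resource $i$. It *uses* $i$ if $a_{ij}>0$, and it uses at most $k$ resources.

A set of items is *feasible* if its total size on each resource is at most $B$. We write $v(X)$ for the total value of a set $X$, and $\mathrm{OPT}$ for the largest value of a feasible set. Unequal capacities are handled by scaling each resource, and $B=1$ places no restriction on the items. Multiplying all sizes by $b/B$ turns an instance with capacity $B$ into an equivalent one with capacity $b\le B$.

We consider three models. In each of them, the packed items must be feasible at all times, and a rejected item is lost.

- In the **reservation model**, an arriving item is packed for good, rejected, or reserved at cost $\alpha v_j$. After the last item, reserved items may be added to the packing. The gain is the packed value minus all reservation costs.
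- In the **removal model**, an arriving item is packed or rejected. Packed items may later be discarded for free. The gain is the value packed at the end.
- The **combined model** allows all of these actions.

An algorithm knows $k$, $B$, and $\alpha$. It is *$\rho$-competitive* if its expected gain is at least $\mathrm{OPT}/\rho$ on every instance. The instance is fixed before the algorithm makes its random choices.

An item that uses $i$ is *large* on $i$ if $a_{ij}>1/2$, and *small* on $i$ otherwise. Its *rounded size* is $\hat a_{ij}=\min\{1,2a_{ij}\}$, and its *density* is $\theta_{ij}=v_j/a_{ij}$.

## 2 Upper Bounds

One algorithm serves all three models. It maintains a feasible set and, in expectation, discards only a small part of what it accepts.

**Theorem 2.** *Let $0\le\alpha<1$, $\varepsilon=(1-\alpha)/6$, and $\kappa=(k/\varepsilon)^{1/B}$. In the reservation model, there is a randomized algorithm with competitive ratio at most*
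$$\frac{72\,\kappa\,(2B+2\log\kappa+17)}{1-\alpha}.$$
*The bound for $\alpha=0$ also holds in the removal model.*

The algorithm first filters the input deterministically and then samples from the items that pass.

### 2.1 Selecting Candidates

The filter builds a set $C$ of *candidates*. For $\theta\ge0$, let $L_i(\theta)$ be the total size on $i$ of the current candidates whose density on $i$ exceeds $\theta$. The *price* of resource $i$ is
$$y_i=\frac1k\int_0^\infty\bigl(2^{L_i(\theta)}-1\bigr)\,d\theta .$$
An arriving item $j$ becomes a candidate if $\sum_i a_{ij}y_i<v_j$. Candidates stay in $C$ whether or not they are packed, so prices never decrease.

**Lemma 3.** *The filter has the following properties.*

1. *At all times, $\sum_i y_i\le2v(C)$.*
2. *At the end, $\mathrm{OPT}\le(2B+1)\,v(C)$.*
3. *Let $V_i$ be the total value of the candidates that use $i$ and arrived before the candidate $j$. Then $\sum_{i:\,a_{ij}>1/2}V_i\le3kv_j$.*

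*Proof.* We have $2^a-1\le a$ for $a\in[0,1]$. So adding a candidate $j$ raises the price of a resource $i$ that it uses by
$$\frac1k\int_0^{\theta_{ij}}2^{L_i(\theta)}\bigl(2^{a_{ij}}-1\bigr)\,d\theta\;\le\;a_{ij}y_i+\frac{v_j}{k}.$$
The sum over the at most $k$ resources of $j$ is at most $2v_j$, which proves (1).

Every item $j\notin C$ satisfies $v_j\le\sum_ia_{ij}y_i$ for the final prices. The non-candidates in a feasible set therefore have total value at most $B\sum_iy_i\le2Bv(C)$. This proves (2).

For (3), consider the moment when $j$ arrives. Since $2^L-1\ge L\ln2$, we have $V_i=\int_0^\infty L_i(\theta)\,d\theta\le ky_i/\ln2$. The prices of the resources on which $j$ is large add up to at most $2\sum_ia_{ij}y_i<2v_j$. Finally, $2/\ln2<3$. ∎

### 2.2 Packing Candidates

For $0<\varepsilon\le1/6$ and $\kappa=(k/\varepsilon)^{1/B}$, set
$$\ell=2B+2\log\kappa+16,\qquad q=\frac{B}{12(\ell+1)\kappa}.$$
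Each candidate is *drawn* independently with probability $q$. Let $D$ be the set of drawn candidates.

On each resource $i$, order the current candidates that use $i$ by decreasing density, breaking ties by arrival time. Let $u_{ih}$ be the total size on $i$ of the candidates that precede $h$ in this order.

The *core* of $i$ consists of the candidates $h$ with $u_{ih}<\ell$. Its total size is less than $\ell+1$, and it does not depend on the random choices.

A drawn candidate $h$ is *expelled* if both of the following hold on some resource $i$ that it uses:

- $u_{ih}\ge\ell$;
- the drawn candidates preceding $h$ have total rounded size at least $B-\frac32$ on $i$.

Both quantities can only grow, so an expelled candidate stays expelled.

**Algorithm 1.** Start with $H=\emptyset$. When an item $j$ arrives, do the following.

1. If $j$ does not become a candidate, reject it and skip the remaining steps.
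2. Draw $j$ with probability $q$. Remove all expelled items from $H$.
3. If $j$ is not drawn or is expelled, reject it and skip the remaining steps.
4. If $H$ has total rounded size at least $B-\frac12$ on some resource used by $j$, reject $j$ and skip the last step. We call such a $j$ *blocked*.
5. Find all resources on which $j$ is large and $H$ has exactly $B-1$ large items. *Evict* from $H$ every item that is small on one of them. Add $j$ to $H$.

**Lemma 4.** *The set $H$ is always feasible. Moreover, suppose a set of drawn candidates, none of them expelled, has total rounded size at least $B-\frac12$ on $i$. Then all its members that use $i$ lie in the core of $i$.*

*Proof.* Suppose that $j$ reaches step 5 and uses $i$. Let $n$ be the number of items in $H$ that are large on $i$. By step 4, we have $n\le B-1$, and the size of $H$ on $i$ is at most $n+\frac12(B-\frac12-n)$.

This is at most $B-\frac34$, so $j$ fits if it is small on $i$. If $n\le B-2$, it is at most $B-\frac54$, so $j$ fits in any case. Otherwise $j$ is large and $n=B-1$, and $j$ fits after the eviction.

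For the second claim, let $h$ be the last member of the set in the order on $i$. The drawn candidates preceding $h$ have rounded size at least $B-\frac32$. As $h$ is not expelled, $u_{ih}<\ell$. Thus $h$ and all its predecessors are in the core. ∎

We use a tail bound of the kind introduced in [17].

**Lemma 5.** *Let $X_1,X_2,\dots$ be finitely many independent random variables in $[0,1]$ whose expectations sum to at most $\mu$. For every integer $n\ge1$,*
$$\Pr\Bigl[\sum_tX_t\ge n-\tfrac12\Bigr]\le\frac{2\mu^n}{(n-1)!}.$$

*Proof.* Let $Z$ be the sum of $X_{t_1}\cdots X_{t_n}$ over all ordered tuples of distinct indices. Then $\mathbb E[Z]\le\mu^n$. Excluding $r$ indices lowers $\sum_tX_t$ by at most $r$. Hence, on the event in question,
$$Z\ge(n-\tfrac12)(n-\tfrac32)\cdots\tfrac12\ge\tfrac12(n-1)!\,.$$
Markov's inequality gives the claim. ∎

**Lemma 6.** *At the end of the input, $\mathbb E[v(D)]=q\,v(C)$ and $\mathbb E[v(D\setminus H)]\le3\varepsilon q\,v(C)$.*

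*Proof.* The first claim holds because $C$ is not random. For the second, put
$$\nu=2q(\ell+1)=\frac{B}{6\kappa},\qquad\delta=\frac{k\,\nu^B}{(B-1)!}.$$
From $B!\ge(B/e)^B$ we get $\delta\le\varepsilon B(e/6)^B\le\varepsilon/2$. At any time, the drawn members of a core have expected rounded size at most $\nu$.

Every item of $D\setminus H$ was blocked, evicted, or expelled. We bound the three losses in turn.

*Blocked items.* Suppose that $j$ is blocked because of resource $i$. By Lemma 4, the drawn members of the current core of $i$, other than $j$, have rounded size at least $B-\frac12$. This event is independent of whether $j$ is drawn. By Lemma 5, it has probability at most $2\nu^B/(B-1)!$. Summing over the resources of $j$ and then over $j$, the expected blocked value is at most $2\delta q\,v(C)$.

*Evicted items.* Suppose that $j$ evicts $h$ because of resource $i$. Then $j$ and the $B-1$ large items of $H$ have rounded size $B$ on $i$, so Lemma 4 places them in the core. Three events have therefore occurred:

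- $j$ is drawn;
- $h$, which is small on $i$, is drawn;
- at least $B-1$ members of the core other than $j$ that are large on $i$ are drawn.

These events concern disjoint sets of items. The expected number of drawn large members of the core is at most $\nu$, so the last event has probability at most $\nu^{B-1}/(B-1)!$. By Lemma 3(3), the expected value evicted by $j$ is at most
$$q^2\,\frac{\nu^{B-1}}{(B-1)!}\cdot3kv_j=\frac{3\delta q\,v_j}{2(\ell+1)}\le\delta q\,v_j .$$
The expected evicted value is thus at most $\delta q\,v(C)$.

*Expelled items.* Expulsion is permanent, so it suffices to consider the end of the input. Fix a resource $i$ and define the nondecreasing function
$$\pi(u)=\frac{2B\,(2qu)^{B-1}}{(B-1)!}.$$
A candidate $h$ with $u_{ih}\ge\ell$ is drawn and expelled because of $i$ with probability at most $q\,\pi(u_{ih})$. For $B\ge2$, this follows from Lemma 5 with $n=B-1$ and $\mu=2qu_{ih}$. For $B=1$, it is trivial.

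Write $v_h=\int_0^{\theta_{ih}}a_{ih}\,d\theta$, and note that $u_{ih}\le L_i(\theta)$ for $\theta<\theta_{ih}$. The expected value expelled because of $i$ is then at most
$$q\int_{\{\theta:\,L_i(\theta)\ge\ell\}}L_i(\theta)\,\pi(L_i(\theta))\,d\theta=\frac{B}{(B-1)!}\int_{\{\theta:\,L_i(\theta)\ge\ell\}}\bigl(2qL_i(\theta)\bigr)^B\,d\theta .$$
For $L\ge\ell\ge2B$, we have $(L/\ell)^B\le e^{(L-\ell)/2}\le2^{L-\ell}$. Hence
$$(2qL)^B\le\nu^B\,2^{1-\ell}\,(2^L-1),$$
and the expected value expelled because of $i$ is at most $2B\delta\,2^{-\ell}y_i$. By Lemma 3(1), the total over all resources is at most $4B\delta\,2^{-\ell}v(C)$.

Now $2^{\ell/2}\ge\kappa$, and $2^{\ell/2}\ge24(\ell+1)$ because $\ell\ge18$. Together these give $2B\,2^{-\ell}\le q$. So the expected expelled value is at most $2\delta q\,v(C)$.

The three losses add up to at most $5\delta q\,v(C)\le3\varepsilon q\,v(C)$. ∎

*Proof of Theorem 2.* In the reservation model, simulate Algorithm 1. Reserve every item that it adds to $H$, and pack the final set $H$. The costs are at most $\alpha v(D)$. By Lemma 6, the expected gain is at least
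$$(1-3\varepsilon-\alpha)\,q\,v(C)=\tfrac12(1-\alpha)\,q\,v(C).$$
By Lemma 3(2), $\mathrm{OPT}\le3Bv(C)$. The ratio is therefore at most $6B/((1-\alpha)q)$, which is the claimed bound. In the removal model, run Algorithm 1 directly and use the same calculation with $\alpha=0$. ∎

Scaling the capacity to $b$ and applying Theorem 2 proves the upper bounds of Theorem 1.

### 2.3 Routing, Penalties, and Submodular Values

The analysis uses little about the objective or about how an item's sizes are chosen. Part (3) below uses a standard device; see, for example, [18].

**Theorem 7.** *The upper bound $O(\Phi(k,B))$ remains valid in each of the following settings.*

1. *Each item comes with a finite set of size vectors, and packing it means choosing one of them.*
2. *In the removal model, discarding $j$ costs $\lambda v_j$ for a fixed $\lambda\ge0$.*
3. *In the removal model, the objective is a monotone submodular function $f$ with $f(\emptyset)=0$ that can be evaluated on sets of items seen so far.*

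*Proof.* For (1), make $j$ a candidate if one of its vectors has price below $v_j$, and use that vector from then on. For a non-candidate, the vector chosen by the optimum has price at least $v_j$. So Lemma 3(2) still holds, and nothing else changes.

For (2), take $\varepsilon=1/(6(1+\lambda))$. By Lemma 6, the expected gain is at least $(1-3\varepsilon(1+\lambda))\,q\,v(C)=q\,v(C)/2$.

For (3), define $v_j=f(C\cup\{j\})-f(C)$ when $j$ arrives. Submodularity gives $f(H)\ge v(H)$ for every $H\subseteq C$. For every feasible set $O$, monotonicity and submodularity give
$$f(O)\le f(C)+\sum_{j\in O\setminus C}v_j\le(2B+1)\,v(C).$$
The rest of the analysis is unchanged. ∎

Part (1) covers call admission in any network with routes of at most $k$ edges. It also covers the embedding of guest graphs with at most $k$ edges into a host graph.

## 3 Lower Bounds

We work in the combined model, so the bound applies to all three models.

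**Theorem 8.** *Let $P,m\ge1$ be integers and let $B'=\min\{B,P\}$. Suppose that*
$$\binom{P-1}{B'-1}2^{B'm}+2\binom{P-1}{B'}\le k.\tag{1}$$
*Then, for every $\alpha>0$, every randomized algorithm has competitive ratio at least $Pm/4$, even if all values are $1$.*

### 3.1 The Adversarial Strategy

The input has $P$ *phases* of $m$ *stages* each. Stages are pairs $s=(p,t)\in[P]\times[m]$, ordered lexicographically. Fix an integer $T\ge\max\{1/\alpha,\,BPm\}$, and put $\eta=1/(Pm)$.

A *site* is a vertex $x$ of the hypercube $\{0,1\}^T$. For every stage $s$, choose a *hidden direction* $d_s\in[T]$ independently and uniformly. The *label* of $x$ in stage $s$ is its coordinate $x_{d_s}$.

**Resources.** There is a resource $(x,S,\sigma)$ for every site $x$, every set $S\subseteq[P]$ of $B'$ phases, and every map $\sigma:S\times[m]\to\{0,1\}$.

The resource is *open* in stage $s$ if $\sigma$ agrees with the labels of $x$ on all stages in $S\times[m]$ before $s$. For each pair $(x,S)$, exactly one map $\sigma$ agrees with the labels on all of $S\times[m]$. We call that resource the *survivor* of $(x,S)$. It is open in every stage.

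**Items.** In stage $s=(p,t)$, for a site $x$ and a bit $\beta$, the *half* $(x,\beta)$ is the following size vector:

- size $1$ on every open resource $(x,S,\sigma)$ with $p\in S$ and $\sigma(s)=\beta$;
- size $\eta$ on the survivor of $(x,S)$ for every set $S\subseteq[p-1]$ of $B'$ phases.

Consider a hypercube edge $\{x,x'\}$ in direction $d$, with $x_d=0$ and $x'_d=1$. In stage $s$, the adversary presents $B$ copies of the item of value $1$ that consists of the halves $(x,1)$ and $(x',0)$. It does so for all edges of the hypercube, in a fixed order. The item is *good* if $d=d_s$, and *bad* otherwise.

The items presented up to the end of stage $s$ depend only on the hidden directions of earlier stages. By (1), each item uses at most $k$ resources.

**Lemma 9.** *The good items form a feasible set of value $BPm\,2^{T-1}$.*

*Proof.* In each stage, the edges in the hidden direction form a perfect matching of the sites. This gives the stated value.

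In each half $(x,\beta)$ of a good item, $\beta$ differs from the label of $x$. So the resources on which this half has size $1$ through the first rule are not survivors, and they are not open in any later stage. A resource that is not a survivor is therefore used by at most $B$ good items, all from one stage.

A survivor is used by at most $BPm$ good items, each with size $\eta$. ∎

**Lemma 10.** *A feasible set contains at most $(2B-1)\,2^T$ bad items.*

*Proof.* The two sites of a bad item have the same label in its stage. So exactly one of its halves $(x,\beta)$ has $\beta$ equal to the label of $x$. We say that the item is *anchored* at $x$. If it belongs to phase $p$, it has size $1$ on the survivor of $(x,S)$ for every $S\ni p$.

Consider the items of a feasible set that are anchored at $x$, and let $p$ be the last phase among them. If $p\le B'$, they all have size $1$ on the survivor of $(x,[B'])$, so there are at most $B$ of them.

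Otherwise $B'=B<p$. At most $B$ of the items belong to phase $p$, since those share a survivor. Suppose that $B$ of them belong to earlier phases. These phases lie in a set $S\subseteq[p-1]$ of size $B$, and the $B$ items fill the survivor of $(x,S)$ completely. An item of phase $p$ adds size $\eta$ to that resource, contradicting feasibility.

Hence at most $2B-1$ items are anchored at each of the $2^T$ sites. ∎

*Proof of Theorem 8.* Fix a deterministic algorithm. At the end of stage $s$, let $n_s$ be the number of items of this stage for which it has paid the reservation fee.

At most $B\,2^T$ items of stage $s$ are packed at that moment. Indeed, every item has a half of the form $(x,0)$, and for a fixed $x$ these halves have size $1$ on a common resource. All items of the stage that are neither paid for nor packed are lost.

The direction $d_s$ is independent of everything the algorithm has seen so far. So the expected number of good items of stage $s$ that are not lost is at most $(B\,2^T+\mathbb E[n_s])/T$. By Lemma 10, the expected gain is at most
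$$(2B-1)\,2^T+\frac{BPm\,2^T}{T}+\Bigl(\frac1T-\alpha\Bigr)\sum_s\mathbb E[n_s]\;\le\;2B\,2^T .$$

By averaging, every randomized algorithm has expected gain at most $2B\,2^T$ on one of these instances. By Lemma 9, its ratio is at least $Pm/4$. ∎

### 3.2 Tight Lower Bound for All Capacities

*Proof of the lower bound in Theorem 1.* First suppose that $k^{1/B}<11$. Then $\Phi(k,B)=O(\log k)$. The choice $P=1$ and $m=\lfloor\log k\rfloor$ satisfies (1) and gives the lower bound $\lfloor\log k\rfloor/4$.

Now suppose that $k^{1/B}\ge11$, so that $b=B$. Choose
$$Q=\bigl\lfloor k^{1/B}/11\bigr\rfloor,\qquad P=BQ,\qquad m=1+\Bigl\lfloor\frac{\log Q}{B}\Bigr\rfloor .$$
We have $\binom{P-1}{B-1}=\frac1Q\binom PB$, $\binom PB\le(eQ)^B$, and $2^{Bm}\le2^BQ$. The left side of (1) is therefore at most
$$(eQ)^B(2^B+2)\le(4eQ)^B\le k .$$

Moreover, $Q\ge k^{1/B}/22$, $Bm\ge B$, and $Bm>\log Q\ge(\log k)/B-5$. These imply $B+(\log k)/B\le7Bm$. Theorem 8 now gives a ratio of at least $QBm/4\ge\Phi(k,B)/616$. ∎

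For $B=1$, the lower bound already holds for call admission with prescribed routes. Turn the resources into disjoint edges, and give those with $S=\{p\}$ capacity $\eta^p$. Give every call of phase $p$ bandwidth $\eta^p$, and join the edges it uses into a path by extra edges of ample capacity.

A call then takes a positive fraction, at most $\eta$, of each earlier survivor it uses. This is all that Lemmas 9 and 10 need. So the ratio is $\Omega(k\log k)$ for routes of at most $2k-1$ edges.

## 4 Deterministic Algorithms

We return to the reservation model. When the fee is low enough, an algorithm can afford to reserve everything it would otherwise sample from.

**Theorem 11.** *There is an absolute constant $c>0$ such that, for $\alpha\le c\,b/\Phi(k,B)$, a deterministic algorithm achieves the ratio $O(\Phi(k,B))$.*

*Proof.* Scale the capacity to $b$, reserve all candidates, and pack them optimally at the end. Lemmas 4 and 6 with $\varepsilon=1/6$ show that $C$ has a feasible subset of value at least $q\,v(C)/2$, where $q=\Omega(b/\Phi(k,B))$. For $\alpha\le q/4$, the gain is at least $q\,v(C)/4$. By Lemma 3(2), this is at least $q\cdot\mathrm{OPT}/(12b)$. ∎

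For unrestricted sizes, some bound on the fee is necessary, and we can locate the threshold exactly. The algorithm below is in the style of local ratio algorithms such as [19].

**Theorem 12.** *Let $B=1$ and $k\ge1$. A deterministic algorithm with finite competitive ratio exists if and only if $\alpha<1/(k+1)$. In that case, the ratio is at most $10k(k+1)/(1-(k+1)\alpha)^2$.*

*Proof.* Suppose first that $\gamma=1-(k+1)\alpha>0$, and let $r=2/\gamma$. Let $R$ be the set of reserved items, and let $W_i$ be the total value of those that use $i$. Reserve an arriving item $j$ if $v_j>r\sum_i\hat a_{ij}W_i$, and reject it otherwise. At the end, pack $R$ optimally.

A feasible set has rounded size at most $2$ on each resource, and $\sum_iW_i\le kv(R)$. Hence
$$\mathrm{OPT}\le(1+2rk)\,v(R)\le\frac{5k}{\gamma}\,v(R).$$

Call $h\in R$ *overtaken* if, on some resource it uses, the items reserved after it have total rounded size at least $1$. The overtaken items have total value at most $\sum_{j\in R}\sum_i\hat a_{ij}W_i$, where $W_i$ is taken just before $j$ arrives. By the reservation rule, this is at most $v(R)/r$.

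Ignore the overtaken items. On each resource, call the earliest remaining item that uses it the *leader*. The other remaining items have total size less than $1$ on that resource.

Color the remaining items in order of arrival with $k+1$ colors, so that each item differs from the leaders of its resources, other than itself. Every color class is feasible. The gain is therefore at least
$$\Bigl(\frac{1-1/r}{k+1}-\alpha\Bigr)v(R)=\frac{\gamma}{2(k+1)}\,v(R),$$
which gives the stated ratio.

Now suppose that $\alpha\ge1/(k+1)$, and fix an integer $N$. The adversary plays rounds $t=0,\dots,k$. In round $t$, it presents up to $N$ items of value $1$, and the round ends as soon as one of them is reserved.

Each item of round $t$ has size $1/N$ on the private resources of the $t$ items reserved so far. If $t<k$, it also has size $1$ on a new private resource of its own. Thus each item uses at most $k$ resources and conflicts with all previously reserved items, while the items of one round fit together. There are three cases.

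1. The algorithm packs an item. The adversary ends with an item of value $N$ and size $1$ on a resource used by the packed item. The gain is at most $1$, and $\mathrm{OPT}\ge N$.
2. The algorithm rejects all $N$ items of a round. The input ends. Again the gain is at most $1$, and $\mathrm{OPT}\ge N$.
3. The algorithm reserves an item in every round. These $k+1$ items conflict pairwise, so the gain is at most $1-(k+1)\alpha\le0$.

Since $N$ is arbitrary, no finite ratio is possible. ∎

## 5 Further Work

Theorem 1 fixes the dependence on $k$ and $B$. It does not determine the leading constant or the exact growth as $\alpha$ tends to $1$. Even for one knapsack with general values, the exact deterministic ratio is not determined here or in [5].

For $B=1$, the deterministic ratio is $\Theta(k\log k)$ when $\alpha\le c/(k\log k)$, and it is infinite when $\alpha\ge1/(k+1)$. Its behavior between these two points is open.

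Finally, our lower bound for call admission uses prescribed routes. In undirected networks with free routing, a reserved call can also postpone the choice of its route. It would be interesting to know whether this freedom lowers the ratio.
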